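\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{hlem}{The Horn Lemma}
\newtheorem*{llem}{The Limit Lemma}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mer}{\mathscr M}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{abstract}
Koike, Kuo and Paunescu showed that the curvature of the level curves of a holomorphic germ in two variables peaks, and accumulates, in finitely many gradient canyons. We treat germs in any number of variables, with any critical locus. We find the shape of the canyons and the growth of each principal curvature in them, locate all bumps of all Lipschitz-Killing curvatures, and prove the Dirac phenomenon. Every divisorial valuation centred at the origin occurs as a canyon. One part of the plane theory fails: in three or more variables a minimal canyon may carry no bump.
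\end{abstract}

\title[Curvature Bumps in Every Dimension]{Curvature Bumps and the Dirac Phenomenon\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}

We begin with a function of three complex variables,
$$f=\tfrac15x_0^5+\tfrac14x_1^4+\tfrac13x_2^3 .$$
As $c\to0$, the curvature of the surface $f=c$ near $0$ gathers along the arcs
$$x_0=y,\qquad x_1=u_1y^{4/3}+\cdots,\qquad x_2=u_2y^{2}+\cdots,$$
and it peaks on the torus $|u_1|^6=4/17$, $|u_2|^4=3/17$. These arcs fill a horn with \textit{two different widths}, $|y|^{4/3}$ and $|y|^2$. The two principal curvatures grow like the reciprocals of the widths. We shall show that every holomorphic germ behaves in a similar way.

\medskip

Let $f:(\C^{n+1},0)\to(\C,0)$ be holomorphic, $n\ge1$, $f\not\equiv0$. Nothing else is assumed. Write $\nabla f=(f_0,\dots,f_n)$ for the partial derivatives. Fix a small ball $B$ about $0$ in which $f$ has no non-zero critical value, and put $S_c=B\cap f^{-1}(c)$, $c\ne0$.

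The \textit{principal curvatures} $\kappa_1\le\dots\le\kappa_n$ of $S_c$ are the singular values of the bilinear form $D^2f/\|\nabla f\|$ on its tangent space. With $\sigma_k$ the elementary symmetric polynomial, put
$$K_k=2^k\sigma_k(\kappa_1^2,\dots,\kappa_n^2),\qquad K=K_n .$$
Up to constant factors these are the Lipschitz-Killing curvatures. Thus $-2K_1$ is the scalar curvature, and for $n=1$ the Gaussian curvature is $-K$. Let $\nu=[\nabla f]\in\C P^n$ be the Gauss map, $\beta$ the Euclidean K\"ahler form, and $\omega$ the Fubini-Study form with $\int\omega^n=\pi^n$. Then (see \S\ref{notes}\,(I))
\begin{equation}\label{K}
K_k=\frac{2^k\|\Delta_k\|^2}{\|\nabla f\|^{2k+4}},\qquad
K_k\,dV=\frac{2^k}{k!\,(n-k)!}\,\nu^*\omega^k\wedge\beta^{n-k},
\end{equation}
where $\Delta_k$ is a vector of holomorphic functions and $dV$ is the volume form of $S_c$.

\medskip

For an isolated singularity, Langevin \cite{La} expressed the limit of $\int K\,dV$ by Milnor numbers. The integrals of the other $K_k$ were treated by Griffiths \cite{Gr}, Kennedy \cite{Ke} and Loeser \cite{Lo}. These results give the total amount of curvature. As far as we know, its location has been described only for level \textit{curves}. Garc\'{\i}a Barroso and Teissier \cite{GT} found the scales at which it concentrates in $\C^2$. Koike, Kuo and Paunescu \cite{KKP} sharpened this by means of the gradient canyons, in which they also located the bumps. Cherik \cite{Ch} extended \cite{GT} to functions on a surface with an isolated singularity. The bi-Lipschitz invariance of the plane canyons, and of their total curvature, is studied in \cite{PT} and \cite{MPT}; we do not pursue that direction.

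\medskip

Our results are stated in \S\ref{main}. Theorems A to D are the counterparts, for all $n$, of the theorems with the same letters in \cite{KKP}.

Theorem A determines all bumps of each $K_k$. They lie in the canyons, even for $k<n$. For an isolated singularity this gives the exact growth of $\max K_k$. One would also like every minimal canyon to carry a bump of $K$, as it does in the plane. Example \ref{nobump} disproves this for each $n\ge2$.

Theorem B describes the canyons. Each has $n$ degrees, which are the growth rates of the $n$ principal curvatures, and every divisorial valuation centred at $0$ occurs.

Theorems C and D give the mass of a canyon and the Dirac phenomenon. Theorem E is a Dirac phenomenon for the remaining $K_k$: their densities are created at finitely many scales. In \S\ref{notes}\,(III) the Dirac phenomenon is extended to arbitrary singular spaces, Hermitian metrics and Chern forms.

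\medskip

Newton polygons are replaced here by the normalized blow-up of the Jacobian ideal. Its relation to polar curves, and Lemma \ref{trans} for isolated singularities, are due to Teissier \cite{T1}, \cite{T2}. The Horn Lemma is the generic-point case of the coordinates of Hsiang and Pati (\cite{HP}, \cite{BBGM}). Atomic Monge-Amp\`ere measures at divisorial valuations appear in \cite{BFJ}, and as limits of degenerating families in \cite{Fa}. Our proof of Theorem D is in the same spirit.

We write $A\approx A'$ if $A/A'$ lies between two positive constants, and $A\sim A'$ if $A/A'\to1$.

\section{The Gradient Canyons and the Main Theorems}\label{main}

Let $\mm$ be the maximal ideal at $0$ and $J=(f_0,\dots,f_n)$. Let $\pi:Y\to B$ be the normalized blow-up of $J$, that is, the normalization of the closure of the graph of $\nu$. The map $(\pi,\nu):Y\to B\times\C P^n$ is holomorphic and finite. We regard functions on $B$ as functions on $Y$, put $Y_0=\{f=0\}\subset Y$, and identify $Y\setminus Y_0$ with $B\setminus f^{-1}(0)$.

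For a holomorphic arc $\alpha\not\equiv0$ through $0$ and a germ $g$, put $O_\alpha(g)=\ord(g\circ\alpha)/\ord\alpha$.

\begin{defi}\label{canyon}
A \textit{canyon divisor} is an $n$-dimensional irreducible component $E$ of $\pi^{-1}(0)$. Let $v_E$ be the order of vanishing along $E$, and
$$b=v_E(\mm),\qquad a=v_E(J),\qquad N=v_E(f),\qquad h=N/b .$$
The \textit{gradient canyon} of $E$ is the set of arcs
$$\GC(E)=\{\alpha\mid O_\alpha(g)\ge v_E(g)/b\ \text{ for all germs } g\}.$$
It is \textit{minimal} if it contains the canyon of no other canyon divisor.
\end{defi}

There are finitely many canyons. For $n=1$ they are those of finite degree in \cite{KKP}; see \S\ref{notes}\,(II).

The map $\nu:E\to\C P^n$ is finite, hence onto. Let $\delta_E$ be its degree. For general $\xi$, the fibre $\nu^{-1}(\xi)$ meets $\pi^{-1}(0)$ in $\delta_E$ general points of each $E$, transversally, and nowhere else. So the branches of the \textit{polar curve}, the closure of $\{\nu=\xi,\ f\ne0\}$, are distributed among the $E$. To $E$ belong $\delta_E$ branches $\gamma$, each of multiplicity $b$ and with $O_\gamma(f)=h$. We define the \textit{multiplicity} and the \textit{Milnor number} of $E$ by
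$$m(E)=b\,\delta_E,\qquad \mu(E)=(h-1)\,m(E).$$

\begin{hlem}
Let $E$ be any prime divisor lying over $0$ on a normal modification of $B$, and $b=v_E(\mm)$. There are unique integers $b\le b_1\le\dots\le b_n$ with the following property. Almost every point of $E$ has local coordinates $(s,u_1,\dots,u_n)$ in which $E=\{s=0\}$ and, after a permutation of the $x_i$,
\begin{gather}
x_0=s^b,\qquad x_i=\phi_i(s,u_1,\dots,u_{i-1})+u_is^{b_i}\quad(1\le i\le n),\label{horn}\\
(dx_0,\dots,dx_n)^t=T\cdot(dx_0,\ s^{b_1}du_1,\ \dots,\ s^{b_n}du_n)^t.\label{frame}
\end{gather}
Here $\phi_i$ is holomorphic and contains only powers $s^l$ with $b\le l<b_i$, and $T$ is a holomorphic lower triangular matrix with ones on the diagonal.
\end{hlem}

Let $E$ be a canyon divisor. Its \textit{degrees} are $d_i=b_i/b$, and its \textit{$k$-th exponent} is
$$e_k(E)=(d_{n-k+1}+\dots+d_n)/h,\qquad 1\le k\le n .$$
A point of $E$ is \textit{good} if it has coordinates as above, lies on no other component of $Y_0$, and $\nu|_E$ has rank $n$ there. The good points form an open set of full measure in $E$. A \textit{horn} of $E$ is a small coordinate polydisc about a good point, with $E$ removed, regarded as a subset of $B$. It is swept out by the Puiseux arcs
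$$x_0=y,\qquad x_i=\phi_i(y^{1/b},u_1,\dots,u_{i-1})+u_iy^{d_i}.$$
A \textit{horn domain} of $E$ is a finite union of horns of $E$.

\medskip

Now fix $k$, $1\le k\le n$. A bump is a maximum of $K_k$ on the level sets which stands out from its surroundings by a fixed ratio.

\begin{defi}\label{bump}
Let $p_j\to0$ in $B$, with $c_j=f(p_j)\ne0$ and $K_k(p_j)>0$. Given $0<\lambda<1$, the \textit{cap} $U_j$ is the connected component containing $p_j$ of
$$\{x\in S_{c_j}\mid K_k(x)>\lambda K_k(p_j)\}.$$
The sequence is an \textit{A'Campo bump} of $K_k$ if, for some $\lambda$,
$$\sup_{U_j}\|x\|\to0\qquad\text{and}\qquad \sup_{U_j}K_k\sim K_k(p_j).$$
\end{defi}

For $e\in\Q$, let $G_e$ be the set of $p\in Y_0$ such that every component of $Y_0$ through $p$ is a canyon divisor with $e_k(E)=e$. The $G_e$ are disjoint open subsets of $Y_0$, and their union $G$ contains all good points.

\begin{lem}\label{profile}
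The function $|f|^{2e}K_k$ extends continuously from $Y\setminus Y_0$ to $G_e$.
\end{lem}

The extensions define a function $R$ on $G$, the \textit{profile} of $K_k$. A \textit{summit} is a non-empty compact subset $\Sigma$ of some $G_e$ on which $R$ is a positive constant, and such that $R$ is strictly smaller on the rest of a neighbourhood of $\Sigma$ in $G_e$.

Since $\pi$ is proper, it is enough to consider sequences which converge in $Y$.

\begin{thmA}
Let $p_j$ be as in Definition \ref{bump}, with limit $p$ in $Y$. Then $(p_j)$ is an A'Campo bump of $K_k$ if and only if $p$ lies on a summit. In that case $p$ lies on a canyon divisor $E$, and
$$K_k(p_j)\sim R(p)\,|c_j|^{-2e_k(E)}.$$
\end{thmA}

\begin{cor}\label{growth}
Suppose $0$ is an isolated critical point. Then each $K_k$ has a bump. If $B'\subset B$ is a small closed ball about $0$, there are constants $A,A'>0$ such that, as $c\to0$ and $r\to0$,
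$$\max_{S_c\cap B'}K_k\sim A\,|c|^{-2\max_Ee_k(E)},\qquad
\max_{\|x\|=r}K_k\sim A'\,r^{-2\max_E(d_{n-k+1}+\dots+d_n)}.$$
\end{cor}

In the next two examples $k=n$, and the profile is computed by Lemma \ref{thin}.

\begin{example}
Let $f=\sum x_i^{r_i}/r_i$ with $r_0>r_1\ge\dots\ge r_n\ge2$. There is one canyon divisor, given by the monomial valuation with weights $1/(r_i-1)$. We have $h=r_0$, $d_i=(r_0-1)/(r_i-1)$, and
$$R=\text{const}\cdot\frac{\prod|t_i|^{2\theta_i}}{(1+\sum|t_i|^2)^{n+2}},\qquad t_i=u_i^{r_i-1},\quad\theta_i=\frac{r_i-2}{r_i-1}\quad(1\le i\le n).$$
The only summit is $|t_i|^2=\theta_i/(n+2-\sum\theta_j)$. The exponents $(5,4)$ give the ring $|u|^6=2/7$ of \cite{KKP}, and $(5,4,3)$ give the torus of \S\ref{intro}.
\end{example}

\begin{example}\label{nobump}
Let $n\ge2$, $l=n+3$, $h=2l+4$, and
$$f=x_0^h+x_1^h+x_2^h+x_0^{h-3}x_1^2+x_1^lx_2^2+x_3^2+\dots+x_n^2 .$$
The top degree part of $f_i$ is a multiple of a power of $x_i$, so the singularity is isolated. Substituting $x=(s,u_1s^2,u_2s^3,u_3s^{h-1},\dots,u_ns^{h-1})$ gives
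$$\nabla f=s^{h-1}\big[(h,\ 2u_1,\ 2u_1^lu_2,\ 2u_3,\dots,2u_n)+O(s)\big].$$
Hence $\{s=0\}$ defines a canyon divisor $E$ with $d_1=2$. Its canyon is minimal by Theorem B. The map $\nu:E\to\C P^n$ is finite and birational, so it is an isomorphism. In the affine coordinates $t_i=f_i/f_0$,
$$R=\text{const}\cdot\frac{|t_1|^{2(n+3)}}{(1+\|t\|^2)^{n+2}} .$$
This increases strictly with $|t_1|$, and it is unbounded near every point at infinity. So no summit meets $E$: \textit{this minimal canyon carries no bump of $K$.}
\end{example}

\begin{thmB}
Let $E$ be a canyon divisor of $f$.
\begin{enumerate}
\item In every horn of $E$,
$$|f|\approx\|x\|^h,\qquad\|\nabla f\|\approx\|x\|^{h-1},\qquad\kappa_i\approx\|x\|^{-d_i}\quad(1\le i\le n).$$
\item If $d_1>1$, then $\GC(E)$ is minimal.
\end{enumerate}
Moreover, every divisorial valuation of $\C(x_0,\dots,x_n)$ centred at $0$ is that of a canyon divisor of some polynomial with an isolated critical point at $0$.
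\end{thmB}

By (1), the degrees can be read off the Hessian along one general polar branch. The last assertion shows that the shape (\ref{horn}) cannot be restricted further.

\medskip

We turn to the integrals. Let $B_\eta$ be the open ball of radius $\eta$ about $0$. The \textit{total asymptotic curvature} of a Borel set $A\subset B$ is
\begin{equation}\label{mer}
\mer(A)=\lim_{\eta\to0}\ \limsup_{c\to0}\int_{S_c\cap A\cap B_\eta}K\,dV .
\end{equation}
The \textit{mass} $\mer(E)$ of a canyon divisor is the supremum of $\mer(H)$ over its horn domains $H$.

\begin{thmC}
For every canyon divisor, $\displaystyle\mer(E)=\frac{(2\pi)^n}{n!}\,[\mu(E)+m(E)]$.
\end{thmC}

Given non-zero germs $g_1,\dots,g_l$ and real numbers $q_1,\dots,q_l$, we call
$$\LL=\{\alpha\mid O_\alpha(g_i)\ge q_i,\ 1\le i\le l\}$$
an \textit{enriched set}. The infinitesimal lines of \cite{KKP} are examples. Put
$$\mer(\LL)=\lim_{\rho\to\infty}\mer\big(\{x\in B\mid |g_i(x)|\le\rho\|x\|^{q_i},\ 1\le i\le l\}\big).$$

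\begin{thmD}
The curvature accumulates in the canyons and nowhere else:
\begin{enumerate}
\item For each $\epsilon>0$ there are horn domains $H_E$, one for each canyon divisor, such that $\mer(B\setminus\bigcup H_E)<\epsilon$.
\item For every enriched set, $\displaystyle\mer(\LL)=\sum_{\GC(E)\subseteq\LL}\mer(E)$.
\end{enumerate}
\end{thmD}

Both theorems also hold with $\liminf$ in (\ref{mer}). For an isolated singularity, $\sum\mu(E)$ and $\sum m(E)$ are the Milnor numbers of $f$ and of a general hyperplane section \cite{T2}, so summing over $E$ gives Langevin's formula.

\medskip

For $k<n$ the integral of $K_k$ is not scale invariant, so we consider its density in balls. Take a general linear subspace $\Lambda\subset\C^{n+1}$ of dimension $k+1$ and a general projective subspace $\Lambda'\subset\C P^n$ of codimension $k$. Let $\Gamma_k$ be the germ at $0$ of the closure of $\{x\in\Lambda\mid f(x)\ne0,\ \nu(x)\in\Lambda'\}$. It is a curve, or empty.

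\begin{thmE}
Let $0\le k\le n$, and let $t>0$ be different from $O_\gamma(f)$ for every branch $\gamma$ of $\Gamma_k$. With $r=|c|^{1/t}$,
$$\lim_{c\to0}\ \frac1{r^{2(n-k)}}\int_{S_c\cap B_r}K_k\,dV=\frac{2^k\pi^n}{k!\,(n-k)!}\sum_{O_\gamma(f)<t}O_\gamma(f)\cdot\operatorname{mult}(\gamma).$$
\end{thmE}

\section{Coordinates Along a Divisor}\label{coord}

\textit{We prove the Horn Lemma.} Near a general point of $E$, both $E$ and the modification are smooth. After a permutation, $x_0$ has order $b$, and we can choose coordinates $(s,u)$ with $x_0=s^b$. All $x_l$ are divisible by $s^b$. Put $b_0=b$.

Suppose that $x_0,\dots,x_{i-1}$ have the form (\ref{horn}), and that for all $l$
\begin{equation}\label{div}
s^{b_j}\ \text{divides}\ \frac{\partial x_l}{\partial u_j}\ \ (j<i),\qquad
s^{b_{i-1}}\ \text{divides}\ \frac{\partial x_l}{\partial u_j}\ \ (j\ge i).
\end{equation}
This holds for $i=1$. Note that $\partial x_l/\partial u_j=0$ if $l<i\le j$. Let $b_i$ be the least order in $s$ of the $\partial x_l/\partial u_j$ with $l,j\ge i$. It is finite, since the Jacobian of the modification is not identically zero, and $b_i\ge b_{i-1}$. After permutations it is attained for $l=j=i$.

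The terms of $x_i$ of degree less than $b_i$ in $s$ do not involve $u_i,\dots,u_n$. Let $\phi_i$ be their sum, and $u_i'=(x_i-\phi_i)/s^{b_i}$. Then $\partial u_i'/\partial u_i$ is not identically zero on $E$. Away from its zeros we take $u_i'$ as a coordinate instead of $u_i$. This changes each $\partial/\partial u_j$ by a holomorphic multiple of $\partial/\partial u_i$. As every $\partial x_l/\partial u_i$ is divisible by $s^{b_i}$, (\ref{div}) now holds for $i+1$.

After $n$ steps we have (\ref{horn}), and (\ref{div}) gives (\ref{frame}). Only a null set of $E$ has been discarded.

The vector fields tangent to $E$ have the basis $s\partial_s,\partial_{u_1},\dots,\partial_{u_n}$. On this basis the differential of the modification is $T\cdot\operatorname{diag}(bs^b,s^{b_1},\dots,s^{b_n})$. So $b+b_1+\dots+b_i$ is the order along $E$ of the ideal of its $(i+1)$-minors. This does not depend on any choice. \qed

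\begin{lem}\label{trans}
For a canyon divisor, $N=a+b$.
\end{lem}

\begin{proof}
Since $\nu(E)=\C P^n$, we have $v_E(f_0)=a$. At a general point of $E$ the functions $t_i=f_i/f_0$ and a local equation $s$ of $E$ are coordinates. Put $L=x_0+\sum t_ix_i$. Then
$$df=f_0\Big(dL-\sum x_i\,dt_i\Big).$$
Thus $\partial_sf=f_0\,\partial_sL$. As $f$ and $L$ vanish on $E$, we get $v_E(L)=N-a$. Next,
$$x_i=\partial_{t_i}L-f_0^{-1}\partial_{t_i}f\quad(i\ge1),\qquad x_0=L-\sum t_ix_i$$
all have order at least $N-a$. Hence $b\ge N-a=v_E(L)\ge b$.
\end{proof}

\section{The Curvature Exponents and the Profile}\label{exp}

\begin{lem}\label{kappa}
In a horn, $\|x\|\approx|s|^b$, $|f|\approx|s|^N$, $\|\nabla f\|\approx|s|^a$ and $\kappa_i\approx|s|^{-b_i}$. Hence $K_k\approx|f|^{-2e_k(E)}$.
\end{lem}

\begin{proof}
The first three estimates hold because $E$ is the only component of $Y_0$ at a good point. Write
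$$df=A_0\,dx_0+\sum A_is^{b_i}du_i .$$
By (\ref{frame}), each $A_i$ is $O(|s|^a)$. By Lemma \ref{trans}, $|A_0|=|\partial_sf|/(b|s|^{b-1})\approx|s|^a$. So on vectors tangent to $S_c$,
\begin{equation}\label{tang}
dx_0=O\Big(\sum|s|^{b_i}|du_i|\Big),\qquad\text{and hence}\quad ds=O(|s|\,\|du\|).
\end{equation}
By (\ref{frame}) and (\ref{tang}), the metric of $S_c$ is comparable to $\sum|s|^{2b_i}|du_i|^2$. Since $\nu|_E$ has rank $n$, (\ref{tang}) also shows that the pull-back of the Fubini-Study metric to $S_c$ is comparable to $\sum|du_i|^2$. The $\kappa_i^2$ are the eigenvalues of the second metric relative to the first (\S\ref{notes}\,(I)). The min-max principle gives $\kappa_i\approx|s|^{-b_i}$.
\end{proof}

\textit{We prove Lemma \ref{profile}.} Locally on $Y$ we have $\nabla f=\sigma\xi$, where $\xi$ is a holomorphic vector without zeros and the function $\sigma$ has no zero outside $Y_0$. Let $e=l/q$ with $l\in\Z$, $q\in\Z^+$. By (\ref{K}),
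\begin{equation}\label{wg}
\big(|f|^{2e}K_k\big)^q=w\,\|g\|^2,\qquad g=f^l\,\big(\Delta_k/\sigma^{k+2}\big)^{\otimes q},
\end{equation}
where $w$ is positive and continuous, and $g$ is a meromorphic vector with poles only in $Y_0$.

Since $Y$ is normal, $g$ is holomorphic near $p$ unless it has a pole along a component of $Y_0$ through $p$. For $p\in G_e$ there is no such pole, by Lemma \ref{kappa}. \qed

\medskip

If $d_1>1$, then by (\ref{frame}) the coefficient of $s^b$ in $x_i$ is constant. So all arcs of a horn have the same tangent line.

\begin{lem}\label{thin}
Suppose $d_1>1$ and this line is the $x_0$-axis. Then $f/s^N$ and $f_0/s^a$ are non-zero constants on $\{s=0\}$. If $t_i(u)$ is the value of $f_i/f_0$ there, the profile of $K$ is
$$R=\mathrm{const}\cdot\frac{|\det(\partial t/\partial u)|^2}{(1+\|t\|^2)^{n+2}} .$$
\end{lem}

\begin{proof}
We have $\partial_{u_i}f=O(s^{a+b_i})$ and $a+b_i>N$. This gives the first constant. For $i\ge1$, $\partial_sx_i=O(s^b)$, so $\partial_sf=bs^{b-1}f_0+O(s^{N})$. This gives the second.

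The entries $T_{i0}$, $i\ge1$, are $O(s)$. By (\ref{frame}) and (\ref{tang}), on $S_c$,
$$dx_1\wedge\dots\wedge dx_n=s^{b_1+\dots+b_n}(1+O(s))\,du_1\wedge\dots\wedge du_n .$$
In the coordinates $x_1,\dots,x_n$, the form $dV$ has density $1+\|t\|^2+O(s)$. The density of $\omega^n/n!$ in affine coordinates $t$ is $(1+\|t\|^2)^{-n-1}$. Now use $K\,dV=2^n\nu^*\omega^n/n!$.
\end{proof}

\section{Proofs of Theorems A and B}\label{AB}

\textit{We begin with Theorem B.} Part (1) follows from Lemmas \ref{trans} and \ref{kappa}.

For (2), suppose $\GC(E')\subseteq\GC(E)$. Put $v=v_E/v_E(\mm)$ and $v'=v_{E'}/v_{E'}(\mm)$. Given $g$, a disc transverse to $E'$ at a general point is an arc $\alpha\in\GC(E')$ with $O_\alpha(g)=v'(g)$. Hence $v'\ge v$.

Choose linear coordinates as in Lemma \ref{thin}. For some constant $C\ne0$,
$$v(x_i)>1\quad(i\ge1),\qquad v(f_0^b-Cx_0^a)>a .$$
The same inequalities hold for $v'$. So $v'(x_0)=1$ and $v'(f_0)=a/b$, whence $v'(J)=v(J)$. Now $v$ and $v'$ are Rees valuations of $J$. The Rees valuations are an \textit{irredundant} set of valuations defining the integral closures of the powers of $J$ (\cite{HS}, Chapter 10). But $v(g)\ge l\,v(J)$ implies $v'(g)\ge l\,v'(J)$ for all $g$ and $l$. Therefore $E'=E$.

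\medskip

For the last assertion, let $v=v_E$, where $E$ is any prime divisor over $0$ on a birational model of $\C^{n+1}$. Take coordinates (\ref{horn}). For a non-zero polynomial $g$ write $g=s^{v(g)}(\bar g(u)+O(s))$. If $g\in P_i=\C[x_0,\dots,x_i]$, then $g$ depends only on $s,u_1,\dots,u_i$.

Fix $i\ge1$. Some $g\in P_i$ has $\partial_{u_i}\bar g\not\equiv0$. Otherwise the residue field of $v$ on $\C(x_0,\dots,x_i)$ would consist of rational functions on $E$ depending only on $u_1,\dots,u_{i-1}$, and would have transcendence degree less than $i$. Adjoining $n-i$ variables raises this degree by at most $n-i$, which contradicts $\dim E=n$.

Put $g'=\partial g/\partial x_i$. Since $\partial_{u_i}g=s^{b_i}g'$, we have $v(g')=v(g)-b_i$. So for $l\in\Z^+$,
$$g_i=g^{1+lb}(g')^{b-1}\in P_i\qquad\text{satisfies}\qquad v(g_i)\equiv b_i\pmod b .$$
The quotient $\partial_{u_i}^2\bar g_i/\bar g_i$ is a quadratic polynomial in $l$, with leading coefficient $(b\,\partial_{u_i}\bar g/\bar g)^2$. Choose $l$ so that $\partial_{u_i}^2\bar g_i\not\equiv0$. Multiplying by powers of $x_0$, we arrange that
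$$v(g_i)=(h-1)b+b_i,\qquad 1\le i\le n,$$
for one integer $h\ge2$.

By (\ref{frame}), $x_0^{1-h}\partial g_i/\partial x_j$ is holomorphic in $(s,u)$. Let $Q_{ij}(u)$ be its value at $s=0$. Then $Q_{ij}=0$ for $j>i$, and $Q_{ii}=\partial_{u_i}\bar g_i$. Take
$$f=\frac{x_0^h}{h}+\sum_{i=1}^n\epsilon^ig_i+\sum_{i=0}^nx_i^D,$$
with $D$ larger than $h$ and than all $\deg g_i$. The top degree parts of the $f_j$ show that $f$ has finitely many critical points. On $E$,
$$\epsilon^{-j}\frac{f_j}{f_0}=\frac{\sum_{i\ge j}\epsilon^{i-j}Q_{ij}}{1+\sum_i\epsilon^iQ_{i0}}\longrightarrow Q_{jj}\qquad(\epsilon\to0),$$
locally uniformly. The map $(Q_{11},\dots,Q_{nn})$ is triangular, with Jacobian $\prod\partial_{u_j}^2\bar g_j\not\equiv0$. So for small $\epsilon\ne0$ the Gauss map of $f$ has generic rank $n$ on $E$. The centre of $v$ on $Y$ is then an $n$-dimensional subvariety of $\pi^{-1}(0)$. It is a canyon divisor, and its valuation is $v$ because $Y$ is normal. Theorem B is proved.

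\medskip

\textit{Next we prove Theorem A.} Suppose first that $p$ lies on a summit $\Sigma\subset G_e$, on which $R=M$. Put $\tilde R=|f|^{2e}K_k$. Choose a compact neighbourhood $W$ of $\Sigma$ in $Y$ such that $W\cap Y_0\subset G_e$ and $R<M$ on $(W\cap Y_0)\setminus\Sigma$. Choose $\lambda<1$ with $R<\lambda M$ on $\partial W\cap Y_0$.

The function $\tilde R$ is continuous on $W$, $\tilde R(p_j)\to M$, and the sets $W\cap S_{c_j}$ accumulate only on $W\cap Y_0\subset\pi^{-1}(0)$. Hence, for large $j$, the cap $U_j$ misses $\partial W$ and lies in $W$. It follows that $\sup_{U_j}\|x\|\to0$ and $\sup_{U_j}\tilde R\to M$. So $(p_j)$ is a bump, with the stated growth.

\medskip

Conversely, let $(p_j)$ be a bump, with caps $U_j$. We may pass to subsequences. Below we use Hironaka's resolution and principalization theorems.

\smallskip

\textit{Step 1: there is $e\in\Q$ such that $|c_j|^{2e}K_k(p_j)$ has a limit $M$, $0<M<\infty$.}

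Take a resolution of $Y$ on which $f$ and the ideal of the entries of $\Delta_k$ are simultaneously monomial. Lift the $p_j$, and assume that the lifts converge. In coordinates $z$ centred at the limit,
$$f=z^I,\qquad K_k=w_1(z)\,|z^{I'}|^2,\qquad I,I'\in\Z^{n+1},\quad I\ne0,$$
with $w_1$ positive and continuous.

Suppose $I'\notin\Q I$. Take $\theta\in\R^{n+1}$ with $\theta\cdot I=0$ and $\theta\cdot I'=1$. Move the lift of $p_j$ along the path $z_i\mapsto2^{t\theta_i}z_i$, $0\le t\le1$. Along it $f=c_j$, and $K_k/K_k(p_j)=4^t(1+o(1))$ uniformly. For large $j$ the image of the path therefore lies in $U_j$, and its end point contradicts Definition \ref{bump}. So $I'=-eI$ for some $e\in\Q$, and $M=w_1(0)$.

\smallskip

Put $\tilde R=|f|^{2e}K_k$. Now take a resolution $\varrho:Z\to Y$ on which $f$ is locally a monomial and the meromorphic maps $[1:g]$, with $g$ as in (\ref{wg}), are holomorphic. (Their ideals of indeterminacy do not depend on the choice of $\sigma$.) Then $\tilde R:Z\to[0,\infty]$ is continuous, and $g\circ\varrho$ is holomorphic wherever $\tilde R<\infty$.

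Assume that lifts of the $p_j$ converge to $z^*\in Z_0=\varrho^{-1}(Y_0)$. Fix $\lambda'$ with $\lambda<\lambda'<1$, and put $\Omega=\{\tilde R>\lambda'M\}$. Let $C$ be the connected component of $\Omega\cap Z_0$ containing $z^*$. It is open in $Z_0$.

\smallskip

\textit{Step 2: $C$ lies over $0$, and $\tilde R\le M$ on $C$.}

Let $L$ be the closed set of cluster points of sequences $z^{(j)}\in\varrho^{-1}(U_j)$. By Definition \ref{bump}, $L$ lies over $0$ and $\tilde R\le M$ on $L$. Also $z^*\in L$. So it suffices to show that $L\cap\Omega$ is open in $Z_0$.

Let $z^{(j)}\to z\in L\cap\Omega$ along a subsequence. Take a polydisc $P\subset\Omega$ about $z$ on which $f$ is a power of a monomial $\varphi$ with coprime exponents. For large $j$, put
$$F_j=P\cap\{\varphi=\varphi(z^{(j)})\}.$$
This set is connected. Indeed, for the variables which occur in $\varphi$, the logarithms of the moduli fill a convex set and the arguments fill a coset of a connected torus. On $F_j$ we have $f=c_j$ and $\tilde R>\lambda'M>\lambda\tilde R(p_j)$. Hence $\varrho(F_j)\subset U_j$. Since $\varphi$ is an open map and $\varphi(z^{(j)})\to0$, each point of $P\cap Z_0$ is a limit of points of the $F_j$. Thus $P\cap Z_0\subset L$.

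\smallskip

\textit{Step 3: $p$ lies on a summit.}

The set $\Sigma'=C\cap\{\tilde R=M\}$ is closed in $Z$ and lies over $0$, so it is compact. Let $\Phi=\varrho^{-1}(y)$ be a fibre which meets $\Sigma'$. It is connected, because $Y$ is normal.

Near a point of $\Phi\cap\Sigma'$ we have $\tilde R^q=w(y)\|g\circ\varrho\|^2$ on $\Phi$, with $g\circ\varrho$ holomorphic. By Step 2 this function has a local maximum at that point. By the maximum principle on the analytic set $\Phi$, it is constant nearby. Thus $\Phi\cap\Sigma'$ is open and closed in $\Phi$, and $\Phi\subset\Sigma'$.

Consequently $V=Y_0\setminus\varrho(Z_0\setminus C)$ is an open neighbourhood of $\Sigma=\varrho(\Sigma')$ in $Y_0$, with $\varrho^{-1}(V)\subset C$. Since $V\subset\pi^{-1}(0)$, each component $E$ of $Y_0$ meeting $V$ is a canyon divisor. Over $V$ we have $0<\tilde R<\infty$, so $e_k(E)=e$ by Lemma \ref{kappa}. Therefore $V\subset G_e$, $R=M$ on $\Sigma$, and $R<M$ on $V\setminus\Sigma$. So $\Sigma$ is a summit, and it contains $p=\varrho(z^*)$. Theorem A is proved.

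\medskip

\textit{Finally we prove Corollary \ref{growth}.} Shrink $B$ so that $0$ is its only critical point. Then $\pi^{-1}(0)$ is locally the zero set of $\sigma$, so it is a non-empty union of canyon divisors. Also $K_k$ is continuous on $B\setminus\{0\}$.

Let $e=\max e_k(E)>0$. By Lemma \ref{kappa}, the vector $g$ in (\ref{wg}) has no pole. So $\tilde R$ is continuous on $Y$. It vanishes identically on each component of $Y_0$, except the canyon divisors of exponent $e$. Hence it has a positive maximum $A$ on $Y_0$, and the set where this is attained is a summit. As $f$ is open on $Y$ and $\pi$ is proper, $\max_{S_c\cap B'}\tilde R\to A$.

Let $l/q=\max_E(d_{n-k+1}+\dots+d_n)$, and replace $f^l$ by $x^{\otimes l}$ in (\ref{wg}). In the same way, $\|x\|^{2l/q}K_k$ is continuous on $Y$, with a positive maximum $A'$ on $\pi^{-1}(0)$. Every neighbourhood of a point of $\pi^{-1}(0)$ meets all small spheres $\|x\|=r$. The second formula follows.

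\section{Proof of Theorems C and D}\label{CD}

The next lemma is stated in the generality needed in \S\ref{E} and \S\ref{notes}.

\begin{llem}
Let $Y$ be a normal space of pure dimension $n+1$, with a proper holomorphic map $\pi$ to a ball. Let $f$ be holomorphic on $Y$, nowhere locally constant, and zero on $\pi^{-1}(0)$. Let $\Theta$ be the pull-back, by a holomorphic map to a manifold, of a smooth $(n,n)$-form which is non-negative on complex $n$-planes. Consider the measures
$$\Theta_c=\Theta|_{\{f=c\}}\quad(c\ne0),\qquad\Theta_0=\sum_Fv_F(f)\,\Theta|_F,$$
where $F$ runs over the components of $Y_0=\{f=0\}$. Then $\Theta_c\to\Theta_0$ weakly as $c\to0$.

Moreover, suppose $U\setminus Y_0\subset A\setminus Y_0\subset W$, with $U$ open, $A$ Borel and $W$ closed. Put $A_\eta=A\cap\pi^{-1}(B_\eta)$. Then
\begin{equation}\label{sand}
\begin{split}
\Theta_0(U\cap\pi^{-1}(0))&\le\lim_{\eta\to0}\liminf_{c\to0}\Theta_c(A_\eta)\\
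&\le\lim_{\eta\to0}\limsup_{c\to0}\Theta_c(A_\eta)\le\Theta_0(W\cap\pi^{-1}(0)).
\end{split}
\end{equation}
\end{llem}

\begin{proof}
On a resolution of $Y$, $\log|f-c|\to\log|f|$ in $L^1_{loc}$. By the Poincar\'e-Lelong formula, the current of integration on $\operatorname{div}(f-c)$ tends to that on $\operatorname{div}f$. These currents are positive, so they may be tested on $\psi\Theta$, for any continuous $\psi$ with compact support in $Y$.

Over that support, and for small $c\ne0$, $\operatorname{div}(f-c)$ is reduced and has no exceptional component. The exceptional components of $\operatorname{div}f$ contribute nothing, since their images in $Y$ have dimension less than $n$. Thus $\Theta_c\to\Theta_0$.

Under weak convergence the measure of an open set is lower semicontinuous, and that of a compact set is upper semicontinuous. Apply this to $U\cap\pi^{-1}(B_\eta)$ and $W\cap\pi^{-1}(\bar B_\eta)$, and let $\eta\to0$.
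\end{proof}

Analytic sets of dimension less than $n$ are null for $\Theta_0$. So only general points of the $n$-dimensional components of $\pi^{-1}(0)$ count in (\ref{sand}).

Take $\Theta=2^n\nu^*\omega^n/n!$, so that $\Theta_c=K\,dV$. For a canyon divisor,
$$\Theta_0(E)=\frac{(2\pi)^n}{n!}\,N\delta_E=\frac{(2\pi)^n}{n!}\,[\mu(E)+m(E)].$$
A horn domain is $H=U\setminus E$, where $U$ is a finite union of polydiscs. Since $\partial U\cap E$ is a null set, (\ref{sand}) gives $\mer(H)=\Theta_0(U\cap E)$. Every compact set of good points lies in such a $U$, and the good points have full measure. Hence $\mer(E)=\Theta_0(E)$. This is Theorem C.

Choose such a set $U_E$ for each $E$, with $\sum\Theta_0(E\setminus U_E)<\epsilon$. Then (\ref{sand}), with $W=Y\setminus\bigcup U_E$, gives Theorem D\,(1).

For (2), put $\chi=\max_i|g_i|/\|x\|^{q_i}$. Near a general point of $E$, $\chi$ extends continuously with values in $[0,\infty]$. It is finite there if and only if $v_E(g_i)\ge q_ib$ for all $i$. Testing on a general transverse disc shows that this is equivalent to $\GC(E)\subseteq\LL$. By (\ref{sand}),
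$$\sum_E\Theta_0(E\cap\{\chi<\rho\})\le\mer(\{\chi\le\rho\})\le\sum_E\Theta_0(E\cap\{\chi\le\rho\}),$$
and the same holds with $\liminf$ in (\ref{mer}). Letting $\rho\to\infty$ completes the proof.

\section{Proof of Theorem E}\label{E}

Let $\tau(x)=[x]\in\C P^n$. We use the Lelong-Jensen formula (\cite{De}, Chapter III, \S5): if $\mathcal T$ is a closed positive current of bidimension $(l,l)$ which vanishes near $0$, then
$$r^{-2l}\int_{B_r}\mathcal T\wedge\beta^l=\int_{B_r}\mathcal T\wedge\tau^*\omega^l.$$
Take $\mathcal T=[S_c]\wedge\nu^*\omega^k$. By (\ref{K}),
\begin{equation}\label{LJ}
\frac1{r^{2(n-k)}}\int_{S_c\cap B_r}K_k\,dV=\frac{2^k}{k!\,(n-k)!}\int_{S_c\cap B_r}\Theta,\qquad\Theta=\nu^*\omega^k\wedge\tau^*\omega^{n-k}.
\end{equation}

Let $\pi':Y'\to B$ be the normalized blow-up of $\mm J$. Both $\nu$ and $\tau$ are holomorphic on $Y'$. Let $E$ run over the $n$-dimensional components of $\pi'^{-1}(0)$, and put $A=\{\|x\|^t<|f|\}$. Near a general point of $E$, the ratio $\|x\|^t/|f|$ tends to $0$ if $v_E(f)<t\,v_E(\mm)$, and to $\infty$ if $v_E(f)>t\,v_E(\mm)$.

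By Bertini's theorem, $\tau^{-1}(\mathbb P\Lambda)\cap\nu^{-1}(\Lambda')$ meets $\pi'^{-1}(0)$ in $\pi^{-n}\int_E\Theta$ general points of each $E$, transversally, and nowhere else. These points correspond to the branches $\gamma$ of $\Gamma_k$, and
$$\operatorname{mult}(\gamma)=v_E(\mm),\qquad O_\gamma(f)=v_E(f)/v_E(\mm).$$
In particular, our hypothesis on $t$ forces $\int_E\Theta=0$ whenever $v_E(f)=t\,v_E(\mm)$.

For $r=|c|^{1/t}$ we have $S_c\cap B_r=S_c\cap A$, and this set lies in any given $B_\eta$ when $c$ is small. So (\ref{sand}) gives
$$\lim_{c\to0}\int_{S_c\cap B_r}\Theta=\sum_{v_E(f)<t\,v_E(\mm)}v_E(f)\int_E\Theta=\pi^n\sum_{O_\gamma(f)<t}O_\gamma(f)\cdot\operatorname{mult}(\gamma).$$
With (\ref{LJ}), this proves the theorem.

\section{Notes}\label{notes}

(\textbf{I}) We verify (\ref{K}). The entries of $\Delta_k$ are the minors of size $k+2$ of the bordered Hessian
$$\begin{pmatrix}D^2f&(\nabla f)^t\\ \nabla f&0\end{pmatrix}$$
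which use its last row and last column. By the Cauchy-Binet formula, $\|\Delta_k\|$ is unchanged by unitary transformations. So at a given point we may assume $\nabla f=(f_0,0,\dots,0)$.

The $\kappa_i$ are then the singular values of the matrix $(f_{ij}/f_0)_{i,j\ge1}$, which is also the matrix of $d\nu$ on the tangent space. This gives the second formula. The non-zero entries of $\Delta_k$ are $\pm f_0^{k+2}$ times the $k$-minors of this matrix. The squared moduli of those minors add up to $\sigma_k(\kappa_1^2,\dots,\kappa_n^2)$, which gives the first.

\medskip

(\textbf{II}) Let $n=1$, in general coordinates $x_0=y$, $x_1=z$. Let $z=\gamma(y)$ be a general polar branch belonging to $E$, and $d=d_1$. By Theorem B, $\nabla f$ has order $h-1$ along $\gamma+uy^d$ for general $u$. If this held for some $q<d$ in place of $d$, differentiating in $u$ would give $\partial_z\nabla f=O(y^{h-1-q})$ along $\gamma$. This is impossible, as $\nu|_E$ has rank one. So $d$ is the gradient degree of \cite{KKP}.

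Let $g$ be the minimal polynomial of a truncated Puiseux series. Then $O_\alpha(g)$ is a strictly increasing function of the contact of $\alpha$ with that series. Hence an infinitesimal line of \cite{KKP} is an enriched set $\{O_\alpha(g)\ge q\}$, and $\GC(E)$ consists of the arcs having contact at least $d$ with $\gamma$.

If $d>1$, then by Lemma \ref{thin} our profile is a constant multiple of the function $R_\gamma$ whose local maxima give the bumps in \cite{KKP}. If $d=1$ the two functions differ, because \cite{KKP} compares points at the same distance from $0$, while we compare points of the same level set. However, the proof of Theorem A applies equally to $\|x\|^2K_k$, with $x\otimes\Delta_k$ in place of $\Delta_k$ and $e_k(E)-1/h$ in place of $e_k(E)$. The profile of $\|x\|^2K$ is proportional to $R_\gamma$ in every degree.

\medskip

(\textbf{III}) The Dirac phenomenon needs neither a smooth ambient space nor a flat metric. Let $X$ be a reduced analytic set of pure dimension $n+1$ through the centre $0$ of a ball $B$, and give $B$ any smooth Hermitian metric. Let $f$ be holomorphic on $X$, constant on no component, with $f(0)=0$. Let $S_c$ be the level set of $f$ in the open set where $X$ is smooth and $df\ne0$.

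Let $Y$ be the normalized closure of the graph of $x\mapsto T_xS_c$ in $B\times\mathrm{Gr}$, where $\mathrm{Gr}$ is the Grassmannian of $n$-planes. Define the canyons as in Definition \ref{canyon}, using arcs in $X$. Let $\Theta$ be any real polynomial of bidegree $(n,n)$ in the Chern forms of $S_c$.

\textit{Then Theorem D\,(2) holds with $\Theta$ in place of $K\,dV$, the mass of $E$ being $v_E(f)\int_E\Theta$.}

Indeed, as a Hermitian holomorphic bundle, $TS_c$ is the pull-back of the tautological bundle on $B\times\mathrm{Gr}$. So $\Theta$ comes from a smooth form on $B\times\mathrm{Gr}$. Let $\varpi$ be a K\"ahler form there. After shrinking $B$, both $C\varpi^n$ and $\Theta+C\varpi^n$ are non-negative on complex $n$-planes, for a large constant $C$. Apply the argument of \S\ref{CD} to each, and subtract. The integral $\int_E\Theta$ is a Chern number, so the masses do not depend on the metric.

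\end{document}
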